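\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem*{definition*}{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}_1}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof that Parabolic Components\\ in $Per_1(1)$ are Jordan Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
R.~Zhang proved with para-puzzles that each parabolic component of the cubic slice $Per_1(1)$ is bounded by a Jordan curve. We give a short proof which quotes only classical results. It needs no parametrisation of the components, no internal or parameter rays, no renormalisation, and no theorem on the shrinking of dynamical puzzles. The main estimate comes from counting the borders of a binary word.
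\end{abstract}

\tableofcontents

\section{Introduction}
Every cubic polynomial is affinely conjugate to one of the form $z^3+az^2+\lambda z$. Fixing the multiplier $\lambda$ gives Milnor's slice $Per_1(\lambda)\cong\C$. For $|\lambda|<1$, the parameters whose two critical points are attracted by $0$ form a union of hyperbolic components. These are Jordan domains, by Faught \cite{Faught} and Roesch \cite{Roesch07} for $\lambda=0$, and through the holomorphic motion of Petersen and Tan \cite{PT} for the other values.

This paper concerns $\lambda=1$, that is, the family
\[f_a(z)=z^3+az^2+z,\qquad a\in\C,\]
with connectedness locus $\cC$. For $a\neq0$ the parabolic point $0$ has one attracting direction. Let $B_a$ be its basin and $B_a^*$ its immediate basin, and set
\begin{align*}
\cH&=\{a\in\C^*;\ \text{both critical points of $f_a$ lie in }B_a\},\\
\cH_0&=\{a\in\C^*;\ \text{both critical points of $f_a$ lie in }B_a^*\}.
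\end{align*}
The components of $\cH$ are the \textbf{parabolic components}. Those in $\cH_0$ are of \textbf{adjacent type}, the others of \textbf{capture type}. We give a new proof of the main theorem of \cite{Zhang1}.

\begin{thmx}[Zhang]\label{thm.A}
If $\cU$ is a parabolic component, of either type, then $\partial\cU$ is a Jordan curve.
\end{thmx}

The proof in \cite{Zhang1}, extended to all roots of unity in \cite{Zhang2}, parametrises the components, studies the landing of parameter rays and builds two systems of para-puzzles. It then treats three classes of boundary points separately, using the dynamical puzzle theorems of Roesch \cite{Roesch10} and the Mandelbrot-like families of \cite{DH85}. In super-attracting slices, Wang \cite{Wang} replaces para-puzzles by combinatorial rigidity, and Gao and Peng \cite{GP} have recently obtained a rigidity theorem that allows parabolic cycles. That route relies on deep geometric bounds such as those of \cite{KSS}.

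We use none of these results. Our proof rests on three observations.
\begin{enumerate}
\item Countably many points of $\partial\cU$ may be ignored, provided that the others have small neighborhoods in $\partial\cU$ with finite boundary. This removes the Misiurewicz parabolic and the renormalisable cases on $\partial\cH_0$. Away from $\overline{\cH_0}$, the $\lambda$-lemma suffices.
\item At a remaining point of $\partial\cH_0$, one petal and one external ray give the free critical point a binary address $\omega$, which is neither periodic nor eventually constant.
\item The parameter piece of depth $n$ is mapped quasiregularly onto a fixed domain, with degree at most $3\cdot2^{\beta(n)}$. Here $\beta(n)$ is the number of proper suffixes of $\omega_0\dots\omega_{n-1}$ which are also prefixes. A lemma on words then forces the pieces to shrink.
\end{enumerate}
We do not revisit the description of external rays and limbs also given in \cite{Zhang1}.

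Several ideas are borrowed. The graphs and addresses, and the substance of Lemma \ref{lem.sector}, come from the wakes of \cite{Roesch10}. The same paper treats constant addresses by another method, following Kiwi. The ``two children'' argument of Lemma \ref{lem.word} is a version for words of the tableau argument of Branner--Hubbard and Yoccoz \cite{BH,Hubbard}; see also \cite{KSS}. The quasiregular map of Lemma \ref{lem.qr} goes back to \cite{DH85} and was applied to puzzles by Shishikura \cite{Roesch00}. Holomorphic motions are used for capture components in \cite{Wang}, and exceptional parameters are discarded by a connectedness argument in \cite{QRWY,Wang}. To our knowledge, the new ingredients are the degree count of Lemma \ref{lem.degree}, which lets the whole estimate take place in the parameter plane, and the half-plane argument near $a=0$ in Lemma \ref{lem.compact}.

Section \ref{sec.basic} collects the classical tools and reduces Theorem \ref{thm.A} to a local statement. Section \ref{sec.graph} defines and studies the address. Section \ref{sec.loc} proves the local statement and the theorem.

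\section{Basic properties of parabolic components}\label{sec.basic}

\subsection{Classical results}
Let $K_a$, $J_a$ and $G_a$ be the filled Julia set, the Julia set and the Green function of $f_a$. Let $\phi_a^\infty(z)=z+a/3+O(1/z)$ be the B\"ottcher coordinate and $R_a(t)$ the external ray of angle $t$. The fixed points of $f_a$ are $0$ and $-a$, the latter with multiplier $1+a^2$. The maps $f_a$, $f_{\bar a}$ and $f_{-a}$ are conjugate by $z\mapsto\bar z$ and $z\mapsto-z$. The first symmetry preserves the ray of angle $0$, and the second exchanges it with the ray of angle $1/2$.

We use the following standard facts.
\begin{itemize}
\item[(C1)] \emph{Parabolic points} \cite[\S10]{Milnor}, \cite{DH}. Let $a\ne0$. A point is in $B_a$ if and only if its orbit tends to $0$ without hitting it. The domain $B_a^*$ is simply connected and contains a critical point. Petals and Fatou coordinates vary holomorphically with $a$. Hence compact subsets of $B_a^*$ stay in the immediate basin under perturbation, and $\cH$ is open. The inverse $\phi_a^{-1}$ of the attracting Fatou coordinate extends univalently to a right half-plane whose image has a critical point on its boundary. It also extends to $\{|\im\zeta|>C\}$ for large $C$, and there $\phi_a^{-1}(\zeta-k)\to0$ as $k\to+\infty$.
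\item[(C2)] \emph{Rays} \cite[\S18]{Milnor}, \cite[Appendix B]{GM}. Let $a\in\cC\setminus\{0\}$. A ray fixed by $f_a^p$ lands at a fixed point of $f_a^p$ which is repelling or has multiplier $1$. If this point is repelling or equals $0$, then for nearby parameters the ray is unbroken, lands at the continuation of the point, and moves holomorphically. (One pulls back a fundamental segment of the ray lying in a linearising disk or in a repelling petal.)
\item[(C3)] \emph{Holomorphic motions} \cite{MSS,BR,Sl}. A holomorphic motion of a subset of $\C$ over a Jordan domain extends to a jointly continuous holomorphic motion $(h_a)$ of $\C$. The maps $h_a$ are quasiconformal, with locally bounded dilatation, and their Beltrami coefficients depend holomorphically on $a$.
\item[(C4)] \emph{Maps in $\cH$.} For $a\in\cH$ the map $f_a$ is geometrically finite, so $\partial B_a^*$ is a Jordan curve \cite{DH,TY}. Over $\cH$ the Julia set moves holomorphically \cite[Theorem 4.2]{McM} and avoids the critical orbits. So for each parabolic component $\cU$ there is one integer $m$ such that $f_a^m$ sends both critical points into $B_a^*$ for all $a\in\cU$.
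\end{itemize}

\begin{lemma}\label{lem.qr}
Let $(h_a)_{a\in\Lambda}$ be a holomorphic motion of $\C$ by $\kappa$-quasiconformal maps, and let $g:\Lambda\to\C$ be holomorphic. Then $\chi(a)=h_a^{-1}(g(a))$ is $\kappa$-quasiregular or constant.
\end{lemma}
\begin{proof}
Let $\mu_a$ be the Beltrami coefficient of $h_a$. For a smooth family of diffeomorphisms, applying $\partial_{\bar a}$ to $h_a(\chi(a))=g(a)$ gives $\partial_{\bar a}\chi=-\mu_a(\chi)\,\overline{\partial_a\chi}$, as required. In general, truncate and mollify $\mu_a$ in the variable $z$. Solve the Beltrami equation with the values $h_a(0),h_a(1)$ at $0,1$. By the Ahlfors--Bers theorem we get smooth families of $\kappa$-quasiconformal diffeomorphisms, holomorphic in $a$ and converging to $h_a$. So $\chi$ is a locally bounded limit of $\kappa$-quasiregular maps.
\end{proof}

\paragraph{The petal.}
Let $a\notin\cH_0\cup\{0\}$. Then $B_a^*$ contains a single, simple critical point $c_0(a)$. Call the other one $c(a)$ and put
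\[g_n(a)=f_a^n(c(a)).\]
Normalise the Fatou coordinate by $\phi_a(c_0(a))=0$. By (C1), $\phi_a^{-1}$ is univalent on $\{\re\zeta>0\}$. The image $D_a$ of $\{\re\zeta>1/2\}$ is a Jordan domain in $B_a^*$ with
\[0\in\partial D_a,\qquad f_a(c_0(a))\in D_a,\qquad f_a(\overline{D_a}\setminus\{0\})\subset D_a .\]
These objects and properties persist for all nearby parameters, including those in $\cH_0$, and the Fatou coordinates move $\overline{D_a}$ holomorphically.

For $a\notin\cH_0\cup\{0\}$ the map $f_a:B_a^*\to B_a^*$ has degree two, and its critical value is in $D_a$. Hence the sets
\[D_a^n=B_a^*\cap f_a^{-n}(D_a)\]
are topological disks increasing to $B_a^*$, and $f_a:D_a^{n+1}\to D_a^n$ is a branched double cover.

\subsection{The parameter plane}
For $a\notin\cC$ exactly one critical point escapes. Set $\Phi(a)=\phi_a^\infty(g_1(a))$.

\begin{lemma}\label{lem.escape}
The set $\cC$ is compact and full, and $\Phi:\C\setminus\cC\to\C\setminus\overline{\mathbb D}$ is a proper holomorphic map of degree $3$.
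\end{lemma}
\begin{proof}
If $|z|\ge2|a|+2$, then $|z|^3/4\le|f_a(z)|\le2|z|^3$, so $|G_a(z)-\log|z||\le\log2$. As $a\to\infty$, one critical value is asymptotic to $4a^3/27$. It therefore escapes, and $|\Phi(a)|\asymp|a|^3$. As $a\to\partial\cC$ we have $|\Phi(a)|\to1$, by continuity of the Green function. Thus $\Phi$ is proper on each component of $\C\setminus\cC$. Each component is then unbounded, so there is only one, and the degree is $3$.
\end{proof}

Let $\cM$ be the set of \textbf{Misiurewicz parabolic} parameters, for which a critical orbit hits $0$. Let $\cY$ be the set of $a\in\cC$ for which some critical orbit does not tend to $0$. Then
\[\cC=\cH\sqcup\{0\}\sqcup\cM\sqcup\cY .\]
Call $a$ \textbf{exceptional} if $a\in\cM\cup\{0\}$ or if $f_a$ has a parabolic cycle other than $0$.

\begin{lemma}\label{lem.basic}\leavevmode
\begin{enumerate}
\item $\cY$ contains no real number.
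\item There are only countably many exceptional parameters.
\item $\cM$ is disjoint from the interior of $\cC$.
\item Every parabolic component $\cU$ is a component of the interior of $\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By symmetry let $a\ge0$. If $a<\sqrt3$, the critical points are complex conjugate, so both are attracted by $0$. In particular $1\in\cH$. If $\sqrt3\le a\le2$, they lie in $(-a,0]$, where $x\le f_a(x)\le0$, so both orbits tend to $0$. If $a>2$, one critical value is positive and escapes.

2. Let $s_n(a)$ and $p_n(a)$ be the sum and the product of the $n$-th iterates of the two critical points. They are polynomials in $a$. So is the discriminant of $(f_a^n(z)-z)/z^2$. Since $1\in\cH$, neither $p_n$ nor this discriminant vanishes at $a=1$. Every exceptional $a\neq0$ is a zero of one of them for some $n$.

3. Let $b\in\cM$. For some $n$ we have $g_n(a)=\alpha(a-b)^k+\cdots$ near $b$, with $k\ge1$, and with $\alpha\neq0$ because $\cM$ is countable. Now $g_{n+1}=g_n+ag_n^2+g_n^3$. So each further iteration keeps the leading term and adds $b\alpha^2$ to the coefficient of $(a-b)^{2k}$. By Cauchy's estimates, $(g_n)$ is unbounded on every neighborhood of $b$. But the critical orbits are uniformly bounded over $\cC$.

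4. Let $\Omega\supset\cU$ be a component of the interior of $\cC$. The sequences $s_n,p_n$ are bounded on $\Omega$ and tend to $0$ on $\cU$, hence on $\Omega$ by Vitali's theorem. So $\Omega$ misses $\cY$, and it misses $\cM$ by 3. For small $\varepsilon>0$ the map $f_{i\varepsilon}$ has an attracting fixed point, so $i\varepsilon\in\cY$. Hence $0\notin\Omega$, and $\Omega\subset\cH$.
\end{proof}

\subsection{A criterion for Jordan curves}
A compact set $Z\subset\C$ is \textbf{regular} at $x\in Z$ if $x$ has arbitrarily small neighborhoods in $Z$ whose boundary in $Z$ is finite. This property passes to compact subsets containing $x$.

\begin{lemma}\label{lem.jordan}
Let $\cU$ be a parabolic component. If $\partial\cU$ is regular at all but countably many of its points, then it is a Jordan curve.
\end{lemma}
\begin{proof}
As a component of the interior of a full compact set, $\cU$ is bounded and simply connected. So $Z=\partial\cU$ is a continuum.

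Suppose that $Z$ is not locally connected. We use the classical continuum of convergence \cite{Whyburn}. There are a closed disk $\Delta$ centered at some $x\in Z$, and distinct components $Z_k$ of $Z\cap\Delta$ containing points $x_k\to x$. Each $Z_k$ meets $\partial\Delta$, since $Z$ is a continuum. So a subsequence converges to a non-degenerate continuum, which contains a regular point $y$ of $Z$. Take a neighborhood of $y$ with finite boundary and with diameter less than half the radius of $\Delta$. Infinitely many of the disjoint sets $Z_k$ must meet its boundary, a contradiction.

By Carath\'eodory's theorem, a Riemann map $\Psi:\mathbb D\to\cU$ extends continuously to $\overline{\mathbb D}$. Suppose $\Psi(\zeta)=\Psi(\zeta')$ for distinct $\zeta,\zeta'\in\partial\mathbb D$. The two radii are mapped onto a Jordan curve in $\cC$. Its inside lies in the interior of $\cC$ and meets $\cU$, so it lies in $\cU$. Then $\Psi$ is constant on one of the arcs between $\zeta$ and $\zeta'$, which is impossible.
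\end{proof}

\section{Graphs and addresses}\label{sec.graph}

\subsection{Dynamical graphs and sectors}\label{sub.sector}
Let $\cY_0$ be the set of $a\in\cY$ for which $R_a(0)$ lands at $0$. For the other $a\in\cY$ this ray lands at $-a$, which is then repelling. By (C2), $\cY_0$ is open and closed in $\cY$.

Fix $a\in\cY_0$ and omit it from the notation. The set
\[T^0=\overline D\cup R(0)\]
is forward invariant, and its boundary avoids both critical orbits. Let $T^n$ be the component of $f^{-n}(T^0)$ containing $T^0$. The Jordan curve $\partial D^n$ covers $\partial D$ with degree $2^n$. It therefore carries $2^n$ points of $f^{-n}(0)$, the \textbf{vertices}. The set $T^n$ consists of $\overline{D^n}$ and one ray landing at each vertex. Label the vertices $k/2^n$, counterclockwise from the point $0$. Then $f$ doubles the labels, and the label of a vertex does not depend on $n$. The other points of $\overline{D^n}$ lie in $D^{n+1}$.

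The $2^n$ components of $\C\setminus T^n$ are the \textbf{sectors} of depth $n$. For $w\in\{0,1\}^n$, let $S[w]$ be the sector corresponding to the dyadic interval of labels whose binary expansion starts with $w$. It is simply connected. For $n\geq1$ it is bounded by two rays and an arc of $\partial D^n$. The angles of the rays inside it form an open interval $I[w]\subset(0,1)$. For a letter $e\in\{0,1\}$ we have
\[S[we]\subset S[w],\qquad f(\partial S[ew])=\partial S[w].\]
The sector $S[01]$ has the vertices $1/4$ and $1/2$, so
\begin{equation}\label{eq.01}
\overline{S[01]}\cap T^0=\emptyset .
\end{equation}
Two of the three preimages of $R(0)$ land at the vertices $0$ and $1/2$. Let $R(t_*)$ be the third. The angle $t_*\in\{1/3,2/3\}$ is not periodic.

\begin{lemma}\label{lem.sector}
If $c\notin S[ew]$, then $f:S[ew]\to S[w]$ is a conformal isomorphism. If $c\in S[ew]$, then $f(c)\in S[w]$ and $t_*\in I[ew]$.
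\end{lemma}
\begin{proof}
Let $n=|w|$. We have $f^{-1}(T^n)=T^{n+1}\sqcup T'$, where $T'$ is mapped homeomorphically onto $T^n$ and contains $R(t_*)$. Being connected, $T'$ lies in one sector of depth $n+1$. Any other sector $S[ew]$ is a component of $f^{-1}(S[w])$. Its degree is one, since its boundary covers the boundary arc of $S[w]$ once. So $c$ lies in the sector containing $T'$.

Let $S[w']$ be the sector of depth $n$ containing $f(c)$. Its preimage has exactly two components. Each of $S[0w']$ and $S[1w']$ contains one of them, the one adjacent to its boundary arc. Hence $c$ is in one of these two sectors.
\end{proof}

\begin{definition*}
The \textbf{address} of a point outside $\bigcup_nT^n$ is the infinite word whose prefixes label the sectors containing the point. The address of $c$ is denoted by $\omega=\omega_0\omega_1\dots$
\end{definition*}

Let $\sigma$ be the shift. By Lemma \ref{lem.sector}, $f$ shifts the address of $c$, and that of any point whose address is not $\omega$. Therefore
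\begin{equation}\label{eq.shift}
f^j(c)\text{ has address }\sigma^j\omega,\quad\text{provided that }\sigma^i\omega\ne\omega\text{ for }0<i<j .
\end{equation}

\paragraph{Motion of the sectors.}
Near a parameter of $\cY_0$, the set $T_a^0$ is defined and moves holomorphically. Let $\cP$ be a domain meeting $\cY_0$ on which this is so and on which $g_n(a)\notin T_a^0$. For $m\le n$, no critical value of $f_a^m$ lies on $\partial T_a^0$, so the motion lifts locally to $f_a^{-m}(\partial T^0_a)$. It carries along the sectors $S_a[w]$ of depth $m$ and preserves the angles of their boundary rays. If $j+m\le n$, then $g_j(a)\notin f_a^{-m}(T^0_a)$. Consequently,
\begin{equation}\label{eq.motion}
\text{if }j+|w|\le n,\text{ then }g_j(a)\in S_a[w]\text{ holds for all }a\in\cP\text{ or for none.}
\end{equation}
In particular $\omega$ is locally constant on $\cY_0$.

\subsection{\texorpdfstring{Addresses on $\partial\cH_0$}{Addresses on the boundary of H0}}

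\begin{lemma}\label{lem.norays}
Let $a\in\overline{\cH_0}\cap\cY$ be non-exceptional. Then distinct periodic rays of $f_a$ land at distinct points. In particular $a$ or $-a$ belongs to $\cY_0$.
\end{lemma}
\begin{proof}
A common landing point is repelling or equals $0$. By (C2), the two rays also land together for some $a'\in\cH_0$. There are points of $J_{a'}$ on both sides of the curve they form. But $B^*_{a'}$ is connected, misses this curve and is completely invariant, so that $\partial B^*_{a'}=J_{a'}$. This is a contradiction. Finally, the two fixed rays land at different fixed points, so one of them lands at $0$.
\end{proof}

\begin{lemma}\label{lem.branch}
Let $a\in\cY$, let $W$ be a domain and let $F:W\to W$ be a holomorphic branch of $f^{-p}$. Let $\Sigma\subset W$ be the union of the rays with angles in a non-empty open interval $I\subset(0,1)$, and suppose $F(\Sigma)\subset\Sigma$. Then $F$ acts on $I$ as an affine contraction whose fixed point $\tau\in\overline I$ is a periodic angle. Moreover $F^k$ converges locally uniformly on $W$ to the landing point of $R(\tau)$.
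\end{lemma}
\begin{proof}
In the coordinate $\log\phi^\infty$, the map $F|_\Sigma$ is a homothety of ratio $3^{-p}$. Its center is $2\pi i\tau$, with $\tau\in\overline I$ and $3^p\tau\equiv\tau \pmod 1$. So for $z\in\Sigma$ the points $F^k(z)$ stay at bounded hyperbolic distance, in $\C\setminus K$, from points of $R(\tau)$ which tend to its landing point. They therefore have the same limit. Since $G\circ F^k\le G$, the family $(F^k)$ is locally bounded, and Vitali's theorem applies.
\end{proof}

\begin{proposition}\label{prop.address}
Let $a\in\overline{\cH_0}\cap\cY_0$ be non-exceptional. Then $\omega$ is neither periodic nor eventually constant.
\end{proposition}
\begin{proof}
\emph{Suppose that $\omega$ has minimal period $p$.} For $k\ge1$ put
\[S_k=S[\omega_0\dots\omega_{kp-1}],\qquad W_k=S_1\setminus\overline{S_k},\qquad W=\bigcup_kW_k .\]
For $k\ge2$ the crosscut $\partial S_k\cap S_1$ divides $S_1$ into $S_k$ and $W_k$. So $W$ is an increasing union of simply connected domains. It contains $S_1\cap B^*$, since the $D^n$ exhaust $B^*$. It contains no critical value of $f^p$. Indeed, the iterates of $c_0$ lie in $D$, and by (\ref{eq.shift}) we have $f^j(c)\notin S_1$ for $0<j<p$ and $f^p(c)\in\bigcap_kS_k$.

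The map $f^p:\partial S_3\to\partial S_2$ is a homeomorphism, and $\partial S_2\cap S_1\subset W_3$. Let $F$ be the branch of $f^{-p}$ on $W$ sending $\partial S_2\cap S_1$ into $\partial S_3$. For $k\ge3$, the connected set $F(W_k)$ misses $\partial S_2\cup\partial S_{k+1}$ and contains the arc $\partial S_3\cap B^*$. It thus lies in $S_2\setminus\overline{S_{k+1}}$. Hence $F(W)\subset W$.

The angles of the rays in $W$ form two open intervals $I^-$ and $I^+$, below and above $t_*$. Both are non-empty if $p>1$, and exactly one is if $p=1$. A non-empty one contains the angle of a boundary ray of $S_2$, and that of its image under $F$, the corresponding boundary ray of $S_3$. So it is mapped into itself, and Lemma \ref{lem.branch} applies to it.
\begin{itemize}
\item If $p>1$, we get periodic angles $\tau^-<t_*<\tau^+$ whose rays both land at $\lim F^k$. They lie in $\overline{I[\omega_0]}$, which has length at most $2/3$, so the rays are distinct.
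\item If $p=1$, we get a periodic angle $\tau\in[1/3,2/3]$ whose ray lands at $\lim F^k$. The arcs $\partial S_2\cap B^*$ and $\partial S_3\cap B^*$ each have an end at $0$. For a suitable sign, both ends lie in the image of the quadrant $\{\re\zeta<-1,\ \pm\im\zeta>C\}$ under the extension of $\phi^{-1}$ given in (C1). This image misses $T^1$, so it lies in $S_1\cap B^*\subset W$. On it, $F$ is $\zeta\mapsto\zeta-1$. Thus $\lim F^k=0$, and $R(\tau)$ lands together with $R(0)$.
\end{itemize}
Both cases contradict Lemma \ref{lem.norays}. So $\omega$ is not periodic, and (\ref{eq.shift}) applies to every $j$.

\emph{Suppose that $\sigma^j\omega=eee\dots$} Choose $n\ge1$ with $c\notin S[e^{n+1}]$. Let $W=S[e^n]$, and let $F:W\to S[e^{n+1}]$ be the inverse of $f$. The intervals $I[e^n]$ and $I[e^{n+1}]$ share the endpoint $0$ or $1$, so $F^k\to0$ locally uniformly by Lemma \ref{lem.branch}. The orbit of $z=f^j(c)$ stays in $S[e^{n+1}]$ and does not tend to $0$. Since $K\cap\overline{S[e^{n+1}]}\subset W\cup\{0\}$, this orbit has a limit point in $W$. Along a subsequence we get $z=F^k(f^k(z))\to0$. So $z=0$, contrary to $a\in\cY$.
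\end{proof}

\subsection{Borders of the address}
A \textbf{border} of a finite word is a non-empty proper suffix which is also a prefix. For $\omega\in\{0,1\}^{\mathbb N}$, let $\beta(n)$ be the number of borders of $\omega_0\dots\omega_{n-1}$, and let
\[N=\{n\geq0;\ \omega_n\omega_{n+1}=01\}.\]
Two elements of $N$ differ by at least $2$.

\begin{lemma}\label{lem.word}
If $\omega$ is neither periodic nor eventually constant, then $\sum_{n\in N}2^{-\beta(n)}=\infty$.
\end{lemma}
\begin{proof}
The set $N$ is infinite. If some prefix $u$ occurs only finitely often in $\omega$, then $\beta$ is bounded, because a border of length at least $|u|$ starts at an occurrence of $u$. So we may assume that every prefix occurs infinitely often.

Call a prefix a \emph{child} of its longest border. A child has exactly one more border than its parent. We claim that every non-empty prefix $u$ has at least two children. Cut $\omega=r_0r_1r_2\dots$ at all the positions where an occurrence of $u$ starts. As $\omega$ is not periodic, there is a least $l$ with $r_l\ne r_0$. The words $r_0u$ and $r_0\dots r_lu$ are distinct prefixes of $\omega$, and $u$ is a border of both. A longer border would start at a cut. For the first word no such cut is available. For the second, the border would be $r_i\dots r_lu$ with $1\le i\le l$. As this word would be a prefix of $\omega$, comparing the occurrences of $u$ would give $r_l=r_{l-i}=r_0$. The claim follows.

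Fix a prefix $u$ ending with $01$. It has at least $2^k$ descendants of generation $k$. Each has $\beta(|u|)+k$ borders and ends with $01$. Summing over the generations,
\[\sum_{m\in N}2^{-\beta(m+2)}=\infty .\]
Let $m<n$ be consecutive elements of $N$. A border of $\omega_0\dots\omega_{n-1}$ starting before position $m+2$ restricts to a border of $\omega_0\dots\omega_{m+1}$. Any other border is a prefix containing no $01$, so it is shorter than $u$. Hence $\beta(n)\le\beta(m+2)+|u|$, which proves the lemma.
\end{proof}

\section{\texorpdfstring{Local connectivity of $\partial\cU$}{Local connectivity of the boundary}}\label{sec.loc}

\subsection{\texorpdfstring{Parameters outside $\overline{\cH_0}$}{Parameters outside the closure of H0}}

\begin{proposition}\label{prop.capture}
Let $\cU$ be a parabolic component. Then $\partial\cU$ is regular at every point $a_0\in\partial\cU\setminus(\overline{\cH_0}\cup\{0\})$.
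\end{proposition}
\begin{proof}
Let $\Lambda$ be a disk about $a_0$ missing $\cH_0\cup\{0\}$, and fix $a_1\in\cU\cap\Lambda$. For $a\in\Lambda$, the conjugacy $\psi_a=\phi_a^{-1}\circ\phi_{a_1}:D_{a_1}\to D_a$ matches the critical values. It thus extends by successive lifts through the double covers $D^{n+1}\to D^n$, holomorphically in $a$ at each step. We obtain a holomorphic motion $\psi_a:B^*_{a_1}\to B_a^*$, which extends to the closures by (C3).

Take $m$ as in (C4). For $a\in\partial\cU\cap\Lambda$, the point $g_m(a)$ lies in $\overline{B_a^*}$ by continuity. It is not in $B_a^*$, since $a\notin\cH$. So
\[\xi(a)=\psi_a^{-1}(g_m(a))\]
defines a continuous map from $\partial\cU\cap\Lambda$ to the Jordan curve $\partial B^*_{a_1}$. Its fibres have no accumulation point in $\Lambda$: for $x\in\partial B^*_{a_1}$, the holomorphic function $a\mapsto g_m(a)-\psi_a(x)$ does not vanish at $a_1$.

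Choose an arbitrarily small closed disk $\Delta\subset\Lambda$ about $a_0$ with $\xi(a_0)\notin\xi(\partial\cU\cap\partial\Delta)$. Choose an open arc $A\ni\xi(a_0)$ of $\partial B^*_{a_1}$ whose closure misses this compact set. Then $\Delta\cap\xi^{-1}(A)$ is a neighborhood of $a_0$ in $\partial\cU$. Its boundary lies in $\Delta$ and is sent by $\xi$ to the endpoints of $A$, so it is finite.
\end{proof}

\subsection{\texorpdfstring{Parameters on $\partial\cH_0$}{Parameters on the boundary of H0}}

\begin{proposition}\label{prop.main}
The set $\cC\setminus\cH$ is regular at every non-exceptional $a_0\in\overline{\cH_0}\cap\cY$.
\end{proposition}

The proof occupies this subsection. Let $\mathbb H^+$ and $\mathbb H^-$ be the open upper and lower half-planes. By the symmetries and Lemmas \ref{lem.basic} and \ref{lem.norays}, we may assume $a_0\in\cY_0\cap\mathbb H^+$.

Let $X$ be the connected component of $\cY$ containing $a_0$. Then $X\subset\cY_0\cap\mathbb H^+$. The two critical points are distinct holomorphic functions on $\mathbb H^+$, and $c$ agrees with one of them on $X$. We use this branch to define $c$ and $g_n$ on $\mathbb H^+$. All parameters in $X$ have the same address $\omega$. By Proposition \ref{prop.address} the set $N$ is infinite, and by (\ref{eq.shift})
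\begin{equation}\label{eq.good}
g_j(a)\in S_a[01]\qquad\text{for all }a\in X,\ j\in N .
\end{equation}

\begin{lemma}\label{lem.compact}
$X$ is compact and full.
\end{lemma}
\begin{proof}
The set $X$ is closed in $\cY$, and $\overline X\subset\cC\setminus\cH$. For compactness we must exclude limit points in $\cM\cup\{0\}$. By (\ref{eq.01}) and (\ref{eq.good}), the curve $\partial S_a[01]$ separates $g_j(a)$ from $0$ for $a\in X$ and $j\in N$. We contradict this in both cases.

\smallskip
\emph{Step 1: $X$ does not accumulate at any $b\in\cM$.} Suppose it does. By (C2), $R_b(0)$ cannot land at $-b$. So it lands at $0$, and $T_a^0$ moves holomorphically near $b$. Hence, uniformly for $a$ near $b$, points of $\partial T_a^0$ close to $0$ are joined to $0$ by subarcs of $\partial T^0_a$ of small diameter. Moreover $f_a^2$ is univalent on a fixed neighborhood of $0$. So every point of the graph $f_a^{-2}(\partial T_a^0)$ close enough to $0$ lies on an edge ending at $0$, an edge being a component of $f_a^{-2}(\partial T_a^0\setminus\{0\})$. None of the three edges of $\partial S_a[01]$ ends at $0$. Thus $\partial S_a[01]$ misses a fixed disk about $0$ for all $a\in X$ near $b$. Choose $j\in N$ with $g_j(b)=0$. Then $g_j(a)$ lies in this disk for $a$ near $b$, a contradiction.

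\smallskip
\emph{Step 2: $X$ does not accumulate at $0$.} Fix $j\in N$, let $a\in X$ be small, and write $f=f_a$. Consider the disk $\Delta=\{\im(-1/z)>2\}\subset\mathbb H^+$, which has diameter $[0,i/2]$. We have
\[-\frac1{f(z)}=-\frac1z+\Big(z+\frac1{a+z}\Big)^{-1}.\]
For $z\in\overline\Delta\setminus\{0\}$ we have $|a+z|<1$ and $\im(a+z)>\im z>0$, so $z+\frac1{a+z}\in\mathbb H^-$. Thus $f$ strictly increases $\im(-1/z)$ on this set. It follows that $f(\Delta)\subset\Delta$, that orbits in $\Delta$ tend to $0$, and so $\Delta\subset B_a^*$.

The disk $\Delta$ contains the critical value near $f_0(i/\sqrt3)=2i/(3\sqrt3)$. Hence $c(a)$ is the critical point near $-i/\sqrt3$, and the sets $\Delta^k=B_a^*\cap f^{-k}(\Delta)$ are connected. The domains $\Delta$ and $D_a$ share a short segment ending at $0$, in the attracting direction $-1/a\in\mathbb H^+$. Lifting it shows that every vertex of $T_a^k$ is accessible from $\Delta^k$.

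Join the vertices $1/4$ and $1/2$ by an arc in $\Delta^2$. Substitute it for the arc $\partial S_a[01]\cap B_a^*$ in $\partial S_a[01]$, and call the resulting curve $\Gamma$. By the maximum principle, the loop formed by the two arcs encloses only points of $B_a^*$. So $\Gamma$ still separates $g_j(a)$ from $0$.

We now locate $\Gamma$. The vertex $1/2$ is a root of $z^2+az+1$, so it is near $i$ or $-i$. On the line $\im z=-1/2$ we have $\im f(z)\le(|a|-\frac32)|z|^2<0$. So $\Delta^1$ lies above this line, and the vertex is near $i$.

Next, $f(\mathbb R)$ misses $\mathbb H^-$, because $\im f(x)=x^2\im a$ for real $x$. The ray $R_a(0)$ is asymptotic to $\mathbb R-a/3$, so it lies in $\mathbb H^-$ near infinity. If it met $\mathbb R$, the intersection point of largest potential would be mapped into $\mathbb H^-$. So $R_a(0)\subset\mathbb H^-$. Its preimage at the vertex $1/2$ therefore misses $\mathbb R$ and lies in $\mathbb H^+$. The ray at the vertex $1/4$ is mapped onto this one. We conclude that
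\[\text{for every }z\in\Gamma,\text{ one of }z,\ f(z),\ f^2(z)\text{ lies in }\mathbb H^+ .\]

On the other hand, $f_0$ maps the open segment from $0$ to $-i$ into itself. As $a\to0$, the point $g_j(a)$ tends to a point of this segment. So for $k=0,1,2$ the functions $s\mapsto f_a^k(sg_j(a))/s$ converge uniformly on $(0,1]$ to functions with values in a compact subset of $\mathbb H^-$. For small $a$, the segment $(0,g_j(a)]$ and its first two images thus lie in $\mathbb H^-$. This segment misses $\Gamma$, a contradiction.

\smallskip
\emph{Step 3: $X$ is full.} By compactness, (\ref{eq.01}) and (\ref{eq.good}), there is $\delta>0$ with $|g_j|\ge\delta$ on $X$ for all $j\in N$. A bounded component $\Omega$ of $\C\setminus X$ would lie in $\mathbb H^+$ and in the interior of $\cC$. By part 3 of Lemma \ref{lem.basic}, no $g_j$ vanishes on $\Omega$. So $|g_j|\ge\delta$ on $\Omega$ for $j\in N$, by the minimum principle. Then $X\cup\Omega$ is a connected subset of $\cY$, contrary to the choice of $X$.
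\end{proof}

\paragraph{Parameter pieces.}
By Lemma \ref{lem.compact} there are Jordan domains $X\subset\Lambda\Subset\Lambda'\subset\mathbb H^+$ so close to $X$ that, on $\Lambda'$, the set $T_a^0$ moves holomorphically, $g_2(a)\notin T_a^0$ and $G_a(c(a))<1/2$. The Fatou and B\"ottcher coordinates give a holomorphic motion of $T_a^0\cup\{G_a\ge1/2\}$, based at $a_0$. Extend it by (C3) to a motion $(h_a)$ of $\C$. There is $\kappa$ such that $h_a$ is $\kappa$-quasiconformal for all $a\in\overline\Lambda$. Put
\[U_a=\{G_a<1\}\setminus T_a^0,\qquad U=U_{a_0},\qquad \chi_n(a)=h_a^{-1}(g_n(a)).\]
Then $U$ is a domain, $h_a(U)=U_a$ and $f_a^{-1}(U_a)\subset U_a$.

Let $\cP_n$ be the component of $\Lambda\cap\chi_n^{-1}(U)$ containing $X$. These domains decrease with $n$. The sector $S_a[01]$ moves with $a\in\Lambda'$ and satisfies (\ref{eq.01}), so
\[Q=\bigcup_{a\in\overline\Lambda}h_a^{-1}\big(\overline{S_a[01]}\cap\{G_a\le1/2\}\big)\]
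is a compact subset of $U$. On $\cP_{n+2}$ we have $G_a(g_n(a))<1/9$. So (\ref{eq.motion}) and (\ref{eq.good}) give
\begin{equation}\label{eq.Q}
\chi_n(\overline{\cP_{n+2}})\subset Q\qquad\text{for all }n\in N .
\end{equation}
If $a$ belongs to the continuum $\bigcap_n\overline{\cP_n}$, then by (\ref{eq.Q}) the orbit of $c(a)$ tends neither to $0$ nor to $\infty$. Thus $a\in\cY$, and therefore
\begin{equation}\label{eq.inter}
\bigcap_n\overline{\cP_n}=X .
\end{equation}
In particular there is $n_0\ge1$ such that $\cP_n\Subset\Lambda$ for $n\ge n_0$.

\begin{lemma}\label{lem.degree}
For $n\ge n_0$, the map $\chi_n:\cP_n\to U$ is proper and $\kappa$-quasiregular, of degree at most $3\cdot2^{\beta(n)}$.
\end{lemma}
\begin{proof}
The map is proper because $\cP_n\Subset\Lambda$, and quasiregular by Lemma \ref{lem.qr}. So it is a finite branched cover. It suffices to count the preimages of a point $y$ in the non-empty open set $U\cap\{G_{a_0}>1/2\}$.

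Let $a\in\cP_n$ satisfy $\chi_n(a)=y$. Then $a\notin\cC$ and $\phi_a^\infty(g_n(a))=\phi^\infty_{a_0}(y)$. For $1\le j\le n$, the point $g_j(a)$ lies in the domain $\{G_a>G_a(c(a))\}$ of the B\"ottcher coordinate. Let $t_j$ be its external angle, so that $t_{j+1}\equiv3t_j$. Both $t_n$ and $|\Phi(a)|$ are determined by $y$. By (\ref{eq.shift}) at $a_0$ and by (\ref{eq.motion}), we have $g_j(a)\in S_a[\omega_j\dots\omega_{n-1}]$. Hence
\[t_j\in I[\omega_j\dots\omega_{n-1}],\qquad 1\le j\le n,\]
and these intervals are those of $f_{a_0}$.

Apply Lemma \ref{lem.sector} to $f_{a_0}$. If $ew$ is not a prefix of $\omega$, an angle in $I[w]$ has exactly one preimage in $I[ew]$ under tripling. If $ew$ is a prefix, it has at most two, since one of its three preimages lies in $I[(1-e)w]$. So $t_{j+1}$ determines $t_j$, unless $\omega_j\dots\omega_{n-1}$ is a border of $\omega_0\dots\omega_{n-1}$, in which case there are at most two choices. This leaves at most $2^{\beta(n)}$ values for $t_1$, and hence for $\Phi(a)$. By Lemma \ref{lem.escape}, each is taken at most three times.
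\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.main}]
Write $E(u)=\int|\nabla u|^2$. Fix a smooth function $\rho$ with compact support in $U$ and equal to $1$ on $Q$. For $n\in N$ with $n\ge n_0$, let $u_n=\rho\circ\chi_n$ on $\cP_n$ and $u_n=0$ elsewhere. By Lemma \ref{lem.degree}, $u_n$ is a continuous $W^{1,2}$ function with compact support in $\cP_n$. A change of variables gives
\[E(u_n)\le M\,2^{\beta(n)},\qquad M=3\kappa E(\rho).\]
By (\ref{eq.Q}), $u_n=1$ on $\cP_{n+2}$. So the gradients $\nabla u_n$ are carried by the sets $\cP_n\setminus\cP_{n+2}$, which are pairwise disjoint for $n\in N$.

Summing over any finite non-empty set of such $n$, put
\[s=\sum2^{-\beta(n)},\qquad u=\frac1s\sum2^{-\beta(n)}u_n .\]
Then $u=1$ near $X$, the support of $u$ is compact in $\Lambda$, and $E(u)\le M/s$. By Dirichlet's principle, the annulus $\Lambda\setminus X$ has modulus at least $s/M$. By Lemma \ref{lem.word}, $s$ can be made arbitrarily large. Hence $X=\{a_0\}$, and by (\ref{eq.inter}) the $\cP_n$ form a basis of neighborhoods of $a_0$.

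Finally, let $a\in\partial\cP_n$ with $n\ge n_0$. Then
\[g_n(a)\in\partial U_a\subset\{0\}\cup B_a^*\cup(\C\setminus K_a).\]
If moreover $a\in\cC\setminus\cH$, this forces $g_n(a)=0$. Since $g_n(a_0)\neq0$, this equation has finitely many solutions in $\overline\Lambda$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[\textbf{Proof of Theorem \ref{thm.A}}]
We have $\partial\cU\subset\cC\setminus\cH$. Let $a_0\in\partial\cU$ be non-exceptional, so that $a_0\in\cY$. Then $\partial\cU$ is regular at $a_0$, by Proposition \ref{prop.main} if $a_0\in\overline{\cH_0}$ and by Proposition \ref{prop.capture} otherwise. The exceptional parameters are countable by Lemma \ref{lem.basic}. By Lemma \ref{lem.jordan}, $\partial\cU$ is a Jordan curve.
\end{proof}

\end{document}
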